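\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\C\mathrm{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\om}{\omega}

\begin{document}
\title[The optimal vanishing range for displaceable Lagrangians]{The optimal vanishing range for the\\ extrinsic topology of displaceable Lagrangians}
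\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers proved that the inclusion of a displaceable monotone Lagrangian $L^n$ of minimal Maslov number $N_L\geq2$ vanishes on mod $2$ homology in degrees $k>n+1-N_L$. We determine the optimal range for every $N_L$. The underlying result is a sharp bound on the index of holomorphic curves which holds for all displaceable Lagrangians, monotone or not. In symplectically aspherical manifolds we also show, without a spin assumption, that oriented displaceable monotone Lagrangians are rationally null-homologous.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Displaceability limits how much of the ambient homology a Lagrangian submanifold can carry. Let $L$ be a closed connected Lagrangian submanifold of a closed symplectic manifold $(M^{2n},\om)$, and let
\[
\iota_k:\H_k(L;\Z/2)\longrightarrow\H_k(M;\Z/2)
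\]
be induced by the inclusion. Albers \cite{Alb1} proved that $\iota_k=0$ for $k>n+1-N_L$ if $L$ is displaceable and monotone with minimal Maslov number $N_L\geq2$. He later weakened displaceability to the vanishing of Floer homology \cite[Corollary 2.11]{Alb2}, and the same range of degrees underlies a heaviness criterion of Entov and Polterovich \cite{EP}. To our knowledge the range itself has not been improved.

In this paper we find the optimal range. The basic theorem \ref{thm:basic1} shows that in the first degree left open, vanishing can be obstructed only by cycles swept out by disks of minimal index. The basic theorem \ref{thm:basic2} is an identity involving a Steenrod square. It kills these cycles whenever $\iota_k\neq0$ in that degree, unless holomorphic spheres interfere. Write $N_M$ for the minimal Chern number.

\begin{Thm*}
Let $L$ be monotone with $N_L\geq3$ and $N_L\neq2N_M$. If $L$ is displaceable, or more generally if $\HF(L,L;\Z/2)=0$, then $\iota_k=0$ for all $k>n-N_L$.
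\end{Thm*}

The condition $N_L\neq2N_M$ is automatic if $N_L$ is odd or $M$ is symplectically aspherical. Examples show that neither condition on $N_L$ can be dropped and that no further degree can be gained.

\begin{Cor*}
Let $n\geq2$. The largest degree $k$ in which $\iota_k\neq0$ for some $n$-dimensional displaceable monotone Lagrangian with $N_L=N$ is
\[
\begin{cases}
n&\text{if }N=1,\\
n+1-N&\text{if $N$ is even and }N\leq n+1,\\
n-N&\text{if $N$ is odd and }3\leq N\leq n.
\end{cases}
\]
No other value of $N$ occurs.
\end{Cor*}

The argument does not need monotonicity. Chekanov's theorem \cite{Che} provides a holomorphic disk or sphere whose area is at most the displacement energy $e(L)$. We control its index.

\begin{Thm*}
Let $L$ be any displaceable closed Lagrangian with $\iota_k\neq0$. For every compatible almost complex structure $J$ there is a non-constant $J$-holomorphic curve of area at most $e(L)$ which is either a sphere with $2c_1\leq n+1-k$, or a disk with boundary on $L$ and Maslov index
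\[
\mu\leq\begin{cases}n-k&\text{if }k\leq n-2,\\ n+1-k&\text{if }k\geq n-1.\end{cases}
\]
\end{Thm*}

For $n\geq2$ the bound on $\mu$ is sharp for every $k$. The third basic theorem \ref{thm:basic3} lifts Albers' conclusion $[L]=0$ to characteristic zero.

\begin{Cor*}
If $\om|_{\pi_2(M)}=0$, then every oriented displaceable monotone Lagrangian satisfies $[L]=0\in\H_n(M;\Q)$.
\end{Cor*}

For relatively spin $L$ this is just Albers' argument with signs. The new point is that the moduli spaces need not be orientable.

The closest earlier work, besides Albers', is the following. For $k=0$ and displaceable $L$, the first theorem goes back to Oh \cite{Oh1} in $\C^n$ and can be deduced from Damian's study of the case $N_L=n+1$ \cite{Dam}. Cornea and Lalonde \cite{CL} find disks of bounded area on non-monotone displaceable Lagrangians that are oriented and relatively spin. The cycles we use make up the first differential of Oh's spectral sequence, see \cite{BC2,Cha}. Steenrod operations on monotone Floer homology were constructed by Bonciocat \cite{Bon}; we need only the classical ones. Counting solutions with a cyclic symmetry is familiar from equivariant Floer theory \cite{Sei}. The examples are assembled from known constructions, which are credited where they appear.\\[1ex]
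\textit{Organization of the paper.}\quad
Section \ref{sec:prelim} collects the facts about holomorphic curves that we use. The basic theorems are stated in section \ref{sec:basic} and proved in section \ref{sec:proofs}. Section \ref{sec:appl} deduces the results above and gives the examples.

\section{Holomorphic disks and Gromov's moduli space}\label{sec:prelim}

Coefficients are $\Z/2$ unless others are named, and almost complex structures are $\om$-compatible. A \emph{curve} is a non-constant $J$-holomorphic sphere or a non-constant $J$-holomorphic disk with boundary on $L$. Its \emph{index} is the Maslov index $\mu$, which equals $2c_1$ on spheres. The numbers $N_L$ and $N_M$ are the positive generators of $\mu(\pi_2(M,L))$ and $c_1(\pi_2(M))$, or $\infty$ if the group is trivial. We call $L$ \emph{monotone} if $\om=\lambda\mu$ on $\pi_2(M,L)$ for some $\lambda>0$. The energy $e(L)$ is the infimum of $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ over all Hamiltonians whose time-one map displaces $L$.

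\begin{Def}
Let $N\geq2$ and $E\geq0$. We call $J$ \emph{$(N,E)$-positive} if every curve of area at most $E$ has index at least $N$. It is \emph{strictly $(N,E)$-positive} if, in addition, no sphere of index $N$ and area at most $E$ meets $L$.
\end{Def}

\begin{Lemma}\label{lem:open}
Both conditions are open in $(J,E)$.
\end{Lemma}

\begin{proof}
Let $J$ be $(N,E)$-positive, let $(J_i,E_i)\to(J,E)$, and let $u_i$ be $J_i$-curves of area at most $E_i$ and index at most $N$. A subsequence Gromov converges to a non-constant stable map of area at most $E$. For large $i$ the index of $u_i$ is the sum of the indices of the components. Hence it equals $N$, and exactly one component is non-constant. If the $u_i$ are spheres meeting $L$, then so is this component.
\end{proof}

We may therefore assume that $J$ is \emph{generic}, meaning that all simple disks and all simple stable maps of genus zero are regular.

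\begin{Lemma}\label{lem:trees}
Let $J$ be generic and $(N,E)$-positive. Consider the pairs $(x,x')\in M\times M$ of points lying on a connected tree of spheres of total area at most $E$ and total index $m>0$. They are covered by countably many smooth maps from manifolds of dimension at most $2n+m-2$.
\end{Lemma}

\begin{proof}
Replace the tree by a simple stable map through the same two points \cite[Proposition 6.1.2]{MS}. Since all components have positive index, the total index does not increase. Simple stable maps with two marked points and index $m'$ form manifolds of dimension at most $2n+m'-2$ \cite[Theorem 6.2.6]{MS}.
\end{proof}

\noindent\textbf{Disks of minimal index.}\quad
Let $J$ be generic and strictly $(N,E)$-positive. In what follows, $\beta$ ranges over the classes in $\H_2(M,L;\Z)$ with $\mu(\beta)=N$ and $0<\om(\beta)\leq E$.

By Lazzarini's theorem \cite{Laz}, the class of a non-constant disk which is not simple is a sum of at least two classes of non-constant disks. So all disks in class $\beta$ are simple, and modulo reparametrization they form a manifold $\M_\beta$ of dimension $n+N-3$. A Gromov limit of such disks has a single non-constant component. This component meets $L$, so it is not a sphere. Thus $\M_\beta$ is a \emph{closed} manifold, and it is empty for all but finitely many $\beta$.

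The domains of the disks form a disk bundle $W_\beta\to\M_\beta$. It is oriented, since its structure group $\mathrm{PSL}_2(\R)$ retracts to $\mathrm{SO}(2)$. Let $\pi:P_\beta\to\M_\beta$ be the boundary circle bundle. Evaluation is a map of pairs
\[
\ev:(W_\beta,P_\beta)\longrightarrow(M,L).
\]
For $x\in\H^j(L)$ put $\widehat x=\pi_!\,\ev^*x\in\H^{j-1}(\M_\beta)$, where $\pi_!$ is integration along the fibre. Let $v$ generate $\H^n(L)$ and define $Z_\beta\in\H_{N-1}(L)$ by
\begin{equation}\label{eq:Z}
\langle c,Z_\beta\rangle=\langle\widehat v\cup\widehat c,[\M_\beta]\rangle,\qquad c\in\H^{N-1}(L).
\end{equation}
This is the class swept out by the boundaries of the disks through a generic point of $L$. Indeed, let $g:B\to L$ be a map from a closed $(n+1-N)$-manifold, transverse to $\ev|_{P_\beta}$, and let $c$ be Poincar\'e dual to $g_*[B]$. Then
\begin{equation}\label{eq:Q}
Q_\beta=\{(x_1,x_2,b)\in(P_\beta\times_{\M_\beta}P_\beta)\times B\mid \ev(x_2)=g(b)\}
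\end{equation}
is a closed $n$-manifold, and $\ev(x_1):Q_\beta\to L$ has mod $2$ degree $\langle c,Z_\beta\rangle$.\\[1ex]
\textbf{Gromov's moduli space.}\quad
The following construction is due to Gromov \cite{Gro1}, in the form used by Oh \cite{Oh2}. Let $H$ displace $L$ and let $E>\|H\|$. Let $D$ be the closed unit disk. Identify $D\setminus\{\pm1\}$ with $\R\times[0,1]\ni(s,t)$ so that the centre has $s=0$.

Choose a smooth family of functions $\rho_R:\R\to[0,1]$, $R\geq0$, supported in $[1,R+3]$ and first increasing, then decreasing. We require $\rho_0=0$, and $\rho_R=1$ on $[2,R+2]$ for $R\geq1$. Put
\[
K_R=\rho_R(s)H_t\,dt+\kappa_R .
\]
Here $\kappa_R$ is a small $1$-form with values in $C^\infty(M)$, supported in a fixed disk inside $\{s<0,\ 0<t<1\}$, and $\kappa_0=0$. For $\alpha\in\H_2(M,L;\Z)$ with $\om(\alpha)\leq0$ let $\N(\alpha)$ be the space of pairs $(R,u)$ with
\[
u:(D,\partial D)\to(M,L),\qquad [u]=\alpha,\qquad (du-X_{K_R})^{0,1}=0 .
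\]
We use four standard facts. For the first three see \cite{Oh2} and \cite[chapters 8 and 9]{MS}, and for the last see \cite[section 4]{BC1} or \cite[section 7.1]{FOOO}.

\begin{itemize}
\item[(G1)] \emph{Energy.} For small $\kappa$ the energy of $u$ is at most $\om(\alpha)+E$. Since $H$ displaces $L$, there is $\epsilon_0>0$ with $\int_0^1|\dot\gamma-X_{H_t}(\gamma)|^2dt\geq\epsilon_0$ for all paths $\gamma$ with ends on $L$. So for $R\geq1$ the energy is at least $\epsilon_0R$, and $R$ is bounded.
\item[(G2)] \emph{Compactness.} A sequence in $\N(\alpha)$ has a subsequence converging to a principal component $(R,u)\in\N(\alpha')$ with trees of curves attached. The curves have total class $\alpha-\alpha'$ and, by (G1), total area at most $E$. Convergence is in $C^\infty$ away from the attaching points.
\item[(G3)] \emph{Transversality.} For generic $\kappa$ each $\N(\alpha)$ is a manifold of dimension $n+1+\mu(\alpha)$. On $\{R>0\}$ the map $(R,u)\mapsto(u(0),u(1))\in M\times L$ is transverse to any prescribed countable family of smooth maps. The only solutions with $R=0$ are the constants. They are regular and form the boundary $\partial\N(0)=L$.
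\item[(G4)] \emph{Gluing.} Cut $\N(0)$ down to dimension one by incidence conditions. Consider a configuration satisfying these conditions which consists of a principal component and one disk attached at $1\in\partial D$. If both components are regular and the matching and incidence conditions are transverse, then exactly one end of the moduli space converges to it.
\end{itemize}

\noindent\textbf{The pearl complex.}\quad
We need this only to replace displaceability by $\HF(L,L)=0$. Let $L$ be monotone with $N=N_L\geq2$. Choose a Morse function $f$ on $L$ with a single minimum $p$ and a single maximum. For generic data, Biran and Cornea \cite[Theorem A]{BC2} construct a complex
\[
C_*(f)\otimes(\Z/2)[\tau,\tau^{-1}],\qquad \deg\tau=-N,\qquad d=\partial_0+\partial_1\tau+\partial_2\tau^2+\cdots .
\]
Its homology is $\HF(L,L)$, which vanishes if $L$ is displaceable. Here $\partial_0$ is the Morse differential, and $\partial_1$ counts disks of index $N$ with two boundary points on an unstable and a stable manifold. If $J$ is strictly $(N,E)$-positive and $E$ is the area of these disks, this says that
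\begin{equation}\label{eq:d1}
[\partial_1p]=\sum\nolimits_\beta Z_\beta\in\H_{N-1}(L).
\end{equation}
The quantum homology of $M$ acts on the homology of this complex. On chains the action involves no negative powers of $\tau$, and its $\tau^0$-term is the classical intersection product. The maximum of $f$ is a cycle. Acting on it gives, for each $a\in\H^k(M)$, a cycle
\begin{equation}\label{eq:cycle}
z=z_0+z_1\tau+\cdots\quad\text{of degree }n-k\quad\text{with}\quad[z_0]=\iota^*a\cap[L].
\end{equation}

\section{Basic theorems}\label{sec:basic}

None of the following statements assumes monotonicity.

\begin{Thm}\label{thm:basic1}
Let $e(L)<E$ and let $J$ be generic and $(N,E)$-positive.
\begin{enumerate}
\item[(i)] We have $\iota_k=0$ for $k>n+1-N$.
\item[(ii)] If $J$ is strictly $(N,E)$-positive and $Z_\beta=0$ for all $\beta$, then also $\iota_{n+1-N}=0$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:basic2}
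Let $J$ be generic and strictly $(N,E)$-positive. For all $\beta$, all $a\in\H^{n+1-N}(M)$ and all $c\in\H^{N-1}(L)$,
\begin{equation}\label{eq:main}
\langle c\cup\iota^*a,[L]\rangle\cdot\langle c,Z_\beta\rangle=\langle\Sq^{N-2}c\cup\iota^*a,\ \ev_*[P_\beta]\rangle .
\end{equation}
Consequently, if $N\geq3$ and $\iota_{n+1-N}\neq0$, then $Z_\beta=0$ for all $\beta$.
\end{Thm}

\begin{Thm}\label{thm:basic3}
Let $L$ be oriented and displaceable. Suppose that for some $J$ there are no non-constant spheres and all non-constant disks have positive index. Then $[L]=0\in\H_n(M;\Q)$.
\end{Thm}

\begin{Rmk}
Theorem \ref{thm:basic1}\,(i) is Albers' theorem with monotonicity replaced by a condition on curves of small area. The additional degree comes from playing part (ii) against theorem \ref{thm:basic2}.
\end{Rmk}

\section{Proof of the basic theorems}\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:basic1}]
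Let $0\leq k\leq n$ and $k\geq n+1-N$. By Thom \cite{Thom}, every mod $2$ homology class is represented by a map from a closed manifold. So let $g:B^k\to L$ and $h:A^{2n-k}\to M$ be such maps. By Poincar\'e duality it suffices to show that $\iota\circ g$ and $h$ have even intersection number.

We choose $h$ transverse to $\iota\circ g$ and to the second components of the maps in lemma \ref{lem:trees}. In case (ii) we also choose $g$ transverse to all $\ev|_{P_\beta}$. Then we choose a displacing Hamiltonian with $\|H\|<E$, and finally a small generic $\kappa$. By (G3),
\[
V=\{(R,u,y,b)\in\N(0)\times A\times B\mid u(0)=h(y),\ u(1)=g(b)\}
\]
is a manifold of dimension $(n+1)-k-(n-k)=1$. Its boundary is the set of intersection points of $\iota\circ g$ and $h$.

Consider the limit of a sequence in $V$, with principal component $(R,u)$ and with $y\in A$, $b\in B$ the limits of the incidence points. Let $m_0$, $m_1$ and $m'$ be the total indices of the bubbles attached at $0$, at $1$ and elsewhere. Each of these numbers is $0$ if there is no such bubble, and at least $N$ otherwise. The principal component lies in a manifold of dimension $n+1-m_0-m_1-m'$ and satisfies the following conditions.
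\begin{itemize}
\item If $m_0=0$, then $u(0)=h(y)$. This has codimension $k$.
\item If $m_0>0$, then a tree of spheres of index $m_0$ joins $u(0)$ to $h(y)$. By lemma \ref{lem:trees} this has codimension at least $k+2-m_0$.
\item If $m_1=0$, then also $u(1)=g(b)$. This has codimension $n-k$.
\end{itemize}
Put $\epsilon=0$ if $m_0=0$ and $\epsilon=2$ otherwise. By (G3) the limit can exist only if
\begin{equation}\label{eq:count}
m'+\epsilon\leq1\quad\text{when }m_1=0,\qquad\qquad m_1+m'+\epsilon\leq n+1-k\quad\text{when }m_1>0.
\end{equation}
In the first case there are no bubbles at all, since $N\geq2$.\\[1ex]
\textbf{The case $k>n+1-N$.}\quad
The second inequality in \eqref{eq:count} cannot hold. So $V$ is compact and $\#\partial V$ is even. This proves (i).\\[1ex]
\textbf{The case $k=n+1-N$.}\quad
The second inequality forces $m_1=N$ and $m_0=m'=0$. Thus there is exactly one non-constant bubble. It meets $L$, so by strict positivity it is a disk in some class $\beta$. The principal component then lies in the $0$-dimensional manifold
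\[
F_\beta=\{(R,u,y)\in\N(-\beta)\times A\mid u(0)=h(y)\}.
\]
The same count, applied to a sequence in $F_\beta$, gives $m_1+m'+\epsilon\leq0$. Hence no bubbling occurs and $F_\beta$ is finite.

By (G3), for every element of $F_\beta$ the point $u(1)$ lies outside $g(B)$, which has codimension $N-1\geq1$. It is also a regular value of the map $Q_\beta\to L$ in \eqref{eq:Q}. Since $u(1)\neq g(b)$, the marked point $1$ converges to a boundary point of the non-constant disk which is different from the node.

The limit is therefore an element of $F_\beta$ together with a point of $Q_\beta$ over $u(1)$. Conversely, by (G4) each such pair is the limit of exactly one end of $V$. Adding these finitely many points compactifies $V$. With $c$ Poincar\'e dual to $g_*[B]$ we obtain
\[
\#\partial V\equiv\sum\nolimits_\beta\#F_\beta\cdot\langle c,Z_\beta\rangle\pmod 2 .
\]
This proves (ii).
\end{proof}

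\begin{proof}[Proof of theorem \ref{thm:basic2}]
We drop the index $\beta$. First we check that $\pi_!$ commutes with the total Steenrod square $\Sq$. Let $U\in\H^2(W,P)$ be the Thom class and $\chi$ the mod $2$ Euler class. The coboundary of $x\in\H^*(P)$ is $\pi_!x\cup U$. Since the bundle is oriented, $\Sq\,U=(1+\chi)U$. As $\Sq$ commutes with the coboundary,
\[
\pi_!\,\Sq\,x=(1+\chi)\,\Sq\,\pi_!x .
\]
By the Gysin sequence, $\chi$ annihilates the left-hand side. Since $1+\chi$ is a unit, $\chi$ also annihilates $\Sq\,\pi_!x$. Hence $\pi_!\,\Sq\,x=\Sq\,\pi_!x$.

Next, $\iota\circ\ev:P\to M$ extends over the disk bundle $W$, which is homotopy equivalent to $\M$. So there is a class $a'\in\H^{n+1-N}(\M)$ with $\ev^*\iota^*a=\pi^*a'$ on $P$. The projection formula gives
\begin{equation}\label{eq:proj}
\pi_!\,\ev^*(x\cup\iota^*a)=\widehat x\cup a'\qquad\text{for all }x\in\H^*(L).
\end{equation}
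We have $c\cup\iota^*a=\langle c\cup\iota^*a,[L]\rangle\,v$. By \eqref{eq:Z} and \eqref{eq:proj}, the left-hand side of \eqref{eq:main} therefore equals $\langle\widehat c\cup\widehat c\cup a',[\M]\rangle$. The class $\widehat c$ has degree $N-2$, so
\[
\widehat c\cup\widehat c=\Sq^{N-2}\,\widehat c=\pi_!\,\ev^*\,\Sq^{N-2}c .
\]
Applying \eqref{eq:proj} once more, we get
\[
\langle\widehat c\cup\widehat c\cup a',[\M]\rangle=\langle\ev^*(\Sq^{N-2}c\cup\iota^*a),[P]\rangle .
\]
This is \eqref{eq:main}.

If $N\geq3$, then $\dim P=n+N-2>n$, so $\ev_*[P]=0$ in $\H_*(L)$. Thus $\H^{N-1}(L)$ is the union of the kernels of the two linear forms on the left of \eqref{eq:main}. If $\iota_{n+1-N}\neq0$, we can choose $a$ with $\iota^*a\neq0$, and then the first form is non-zero by Poincar\'e duality. No group is the union of two proper subgroups. So the second form vanishes, that is, $Z_\beta=0$.
\end{proof}

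\begin{proof}[Proof of theorem \ref{thm:basic3}]
Let $h:A\to M$ be a map from a closed oriented $n$-manifold, transverse to $L$. Such maps span $\H_n(M;\Q)$ \cite{Thom}. So it suffices to show that the integer $L\cdot A$ is divisible by $q=2^r$ for every $r\geq1$.

Pull back $K_R$ by $z\mapsto z^q$. The resulting equation is invariant under the group $G$ of $q$-th roots of unity, and (G1) and (G2) hold with $qE$ in place of $E$. Let $V$ be the space of triples $(R,u,y)$ in which $u$ solves this equation, $[u]=0$ and $u(0)=h(y)$.\\[1ex]
\textbf{Step 1: transversality.}\quad
A solution $u$ whose stabilizer has order $d$ has the form $u(z)=w(z^d)$. Here $w$ solves the equation pulled back by $z\mapsto z^{q/d}$ and has trivial stabilizer. By unique continuation, there is an open dense set of points $z$ at which $w(\zeta z)\neq w(z)$ for all $(q/d)$-th roots of unity $\zeta\neq1$. A variation of $\kappa$ supported near $(z^{q/d},w(z))\in D\times M$ affects $w$ only near $z$.

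The usual transversality argument therefore applies to $w$. For generic $\kappa$ and every $d$, the triples $(R,w,y)$ with $R>0$, trivial stabilizer and $w(0)=h(y)$ are regular and form manifolds of dimension $1+\mu(w)$.

If $\mu(u)<0$, then $\mu(w)=\mu(u)/d\leq-2$, because $L$ is orientable. Also, solutions with $R=0$ have $\mu\geq0$. So \emph{no solution has $\mu(u)<0$ and $u(0)\in h(A)$}.\\[1ex]
\textbf{Step 2: compactness.}\quad
There are no spheres, so the condition $u(0)\in h(A)$ passes to the principal component of any limit. If a disk bubbled off, this component would have negative index, contrary to step 1. Hence $V$ is compact.

Fix an embedding $f$ of $M$ in a Euclidean space and put
\[
\sigma(u)=\int_D|f(u(z))-f(u(-z))|^2 .
\]
This is a smooth $G$-invariant function. Every non-trivial subgroup of $G$ contains $-1$. Therefore $G$ acts freely on $V\cap\{\sigma>0\}$, which is a regular $1$-manifold by step 1.\\[1ex]
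\textbf{Step 3: orientation near the symmetric solutions.}\quad
Let $\U$ be the open set of maps $u:(D,\partial D)\to(M,L)$ such that, for all $z\in\partial D$, the distance in $L$ from $u(z)$ to $u(-z)$ is less than the injectivity radius. The boundary values of a loop of maps form a torus in $L$. Since $L$ is orientable, the first Stiefel--Whitney class of the determinant line of the linearized operators, evaluated on the loop, equals $w_2(L)$ evaluated on this torus \cite[Theorem 1.1]{Geo}.

For a loop in $\U$, taking midpoints deforms the torus into one that factors through a double covering. Such a torus is zero in $\H_2(L;\Z/2)$. Hence the determinant line is orientable over $\U$, and we fix an orientation. It is invariant under all rotations of $D$, because they form a connected group preserving $\U$. On the constant maps it is the orientation of $L$ up to a global sign.\\[1ex]
\textbf{Step 4: the count.}\quad
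Since $V$ is compact and $\{\sigma=0\}\subset\U$, there is a regular value $\eta>0$ of $\sigma|_V$ such that $V\cap\{\sigma\leq\eta\}$ lies over $\U$. The finite set $V\cap\{\sigma=\eta\}$ inherits signs from step 3. The group $G$ acts freely on it and preserves the signs. So its signed count is divisible by $q$.

Now add a small generic perturbation which vanishes at $R=0$ and is not required to be invariant. The new solution space $V'$ is a $1$-manifold. By the argument of step 2, it is compact and lies arbitrarily close to $V$ once the perturbation is small enough. By the implicit function theorem, the signed count on $\{\sigma=\eta\}$ is unchanged.

Finally, $V'\cap\{\sigma\leq\eta\}$ lies over $\U$, so it is a compact \emph{oriented} $1$-manifold. Its boundary consists of the points just counted and of the constant solutions at $R=0$, whose signed count is $\pm L\cdot A$. Hence $q$ divides $L\cdot A$.
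\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Vanishing results}

We begin with the second theorem of the introduction.

\begin{Thm}\label{thm:general}
Let $L$ be displaceable with $\iota_k\neq0$. Put $\nu=n-k$ if $k\leq n-2$, and $\nu=n+1-k$ otherwise. For every $J$ there is a curve of area at most $e(L)$ which is a disk of index at most $\nu$ or a sphere of index at most $n+1-k$.
\end{Thm}

\begin{proof}
Suppose there is none. If $k\geq n-1$, then $J$ is $(N,e(L))$-positive with $N=n+2-k\geq2$. If $k\leq n-2$, then $J$ is strictly $(N,e(L))$-positive with $N=n+1-k\geq3$. By lemma \ref{lem:open} we may replace $e(L)$ by some $E>e(L)$ and assume that $J$ is generic.

In the first case theorem \ref{thm:basic1}\,(i) gives $\iota_k=0$. In the second case all $Z_\beta$ vanish by theorem \ref{thm:basic2}, and theorem \ref{thm:basic1}\,(ii) gives $\iota_k=0$. Both contradict the hypothesis.
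\end{proof}

For example, if $\om|_{\pi_2(M)}=0$ and $n\geq2$, then every displaceable Lagrangian bounds, for every $J$, a non-constant disk of index at most $n$ and area at most $e(L)$. The next statement contains the first theorem of the introduction. Its first assertion is due to Albers \cite{Alb2}.

\begin{Thm}\label{thm:monotone}
Let $L$ be monotone with $N=N_L\geq2$ and $\HF(L,L)=0$. Then $\iota_k=0$ for $k>n+1-N$, and $\iota_{n+1-N}$ has rank at most one. If the rank is one and $N\geq3$, then for every $J$ some sphere of index $N$ meets $L$. In particular, in that case $N_L=2N_M$.
\end{Thm}

\begin{proof}
Let $a\in\H^k(M)$ with $k\geq n+1-N$. The cycle \eqref{eq:cycle} is a boundary, $z=d(\sum_ix_i\tau^i)$, where $x_i$ has Morse index $n-k+1+iN$. Hence $x_i=0$ for $i<-1$ and $x_{-1}\in\{0,p\}$. Moreover $x_{-1}=0$ if $k>n+1-N$. The coefficient of $\tau^0$ gives $z_0=\partial_0x_0+\partial_1x_{-1}$. So $\iota^*a\cap[L]$ vanishes if $k>n+1-N$, and it lies in $\{0,[\partial_1p]\}$ if $k=n+1-N$. This proves the first two assertions.

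Now let $N\geq3$ and $\iota_{n+1-N}\neq0$, and suppose that for some $J$ no sphere of index $N$ meets $L$. By monotonicity $J$ is strictly $(N,E)$-positive for all $E$. By lemma \ref{lem:open} we may take it generic. Theorem \ref{thm:basic2} and \eqref{eq:d1} give $[\partial_1p]=0$. By the first paragraph $\iota_{n+1-N}=0$, a contradiction.

Finally, $N_L$ divides $2N_M$, so a sphere of index $N_L$ can exist only if $N_L=2N_M$.
\end{proof}

\begin{Cor}\label{cor:rational}
If $\om|_{\pi_2(M)}=0$ and $L$ is oriented, monotone and displaceable, then $[L]=0\in\H_n(M;\Q)$.
\end{Cor}

\begin{proof}
Every $J$ satisfies the hypothesis of theorem \ref{thm:basic3}.
\end{proof}

\begin{Rmk}
We do not know whether corollary \ref{cor:rational} holds in the presence of holomorphic spheres when $L$ is not relatively spin. Step 2 of the proof then fails, because a sphere may bubble off at the centre of a symmetric solution.
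\end{Rmk}

\subsection{Sharpness}

Let $T^j\subset T^{2j}$ be the standard Lagrangian torus. It satisfies $\pi_2(T^{2j},T^j)=0$ and $[T^j]\neq0$. So taking the product with it preserves displaceability, monotonicity, $N_L$ and $N_M$, and turns $\iota_k\neq0$ into $\iota_{k+j}\neq0$. Also, any compact subset of $\C^j$ embeds as a displaceable subset of a sufficiently large torus $T^{2j}$.

\begin{Ex}\label{ex:one}
For $N\geq2$ consider Polterovich's Lagrangian \cite{Pol1}
\[
L_N=\{e^{i\theta}x\mid x\in S^{N-1}\subset\R^N\}\subset\C^N .
\]
It fibres over $\theta\in\R/\pi\Z$ with connected fibres. The Liouville form restricts to $\frac12d\theta$, and the Maslov class is $\frac N\pi[d\theta]$. So $L_N\subset T^{2N}$ is displaceable and monotone with minimal Maslov number $N$. For $n\geq N$ the product $L=L_N\times T^{n-N}\subset T^{2n}$ has $\iota_{n-N}\neq0$.
\end{Ex}

\begin{Ex}\label{ex:two}
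Let $N=2j$, and give the lines in $\CP^{j-1}$ area $\pi$. Then
\[
S^{2j-1}=\{([\bar z],z)\mid |z|=1\}\subset\CP^{j-1}\times\C^j
\]
is Lagrangian, see \cite{ALP,BCi}. It is displaceable in $\CP^{j-1}\times T^{2j}$. For $j=1$ it is a circle with $N_L=2$. For $j\geq2$ it is simply connected, hence monotone with $N_L=2N_M=N$. For $n\geq N-1$ the product $L=S^{2j-1}\times T^{n+1-N}$ has $\iota_{n+1-N}\neq0$.
\end{Ex}

\begin{Ex}\label{ex:three}
On $S^2\times\C$ use action-angle coordinates $p_1\in[0,4]$, $p_2=\pi|z|^2$ and $\theta_1,\theta_2\in\R/\Z$, so that $\om=dp_1\wedge d\theta_1+dp_2\wedge d\theta_2$. The closure $K$ of
\[
\{0<p_1<4,\quad p_2=1+p_1/2,\quad \theta_2=-2\theta_1\}
\]
is a well-known Lagrangian Klein bottle, see \cite{Eva} and the references there. It is the union of two M\"obius bands. Their cores lie over the poles of $S^2$ and bound the disks $\{p_1=0,\,p_2\leq1\}$ and $\{p_1=4,\,p_2\leq3\}$, of areas $1$ and $3$.

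Let $\psi=2\pi\theta_2$. In Darboux coordinates at the poles, the tangent planes along the cores are $\R e^{-i\psi/2}\oplus\R ie^{i\psi}$ and $\R e^{i\psi/2}\oplus\R ie^{i\psi}$. So the two disks have indices $1$ and $3$. The sphere has area and index $4$. The cores generate $\pi_1(K)$, so these three classes generate the relative $\pi_2$.

Hence $K\subset S^2\times T^2$ is displaceable and monotone with $N_K=1$. Its projection to $S^2$ is bijective away from the poles, so $[K]\neq0\in\H_2(S^2\times T^2;\Z/2)$. For $n\geq2$ the product $L=K\times T^{n-2}$ has $\iota_n\neq0$.
\end{Ex}

\begin{proof}[Proof of the first corollary of the introduction]
Theorem \ref{thm:monotone} gives the upper bounds for $N\geq2$, since an odd $N$ cannot equal $2N_M$. It also excludes all other values of $N$, since $\iota_0\neq0$. The bounds are attained by example \ref{ex:three} for $N=1$, by example \ref{ex:two} for even $N$, and by example \ref{ex:one} for odd $N\geq3$.
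\end{proof}

Example \ref{ex:one} also shows that the first theorem of the introduction is sharp in $T^{2n}$ for all $3\leq N_L\leq n$, and example \ref{ex:two} shows that its hypotheses on $N_L$ are needed.

On a monotone Lagrangian every curve has index at least $N_L$. So the number $\nu$ in theorem \ref{thm:general} cannot be lowered: use example \ref{ex:one} for $k\leq n-2$, example \ref{ex:two} with $j=1$ for $k=n-1$, and example \ref{ex:three} for $k=n$. By example \ref{ex:two} with $j\geq2$, the spheres of index $n+1-k$ cannot be omitted from that theorem.

Finally, some condition on the indices of disks is needed even for orientable $L$, where $N_L\geq2$ is automatic.

\begin{Ex}
For every $n\geq3$ there is an oriented displaceable Lagrangian in $T^{2n}$ which is homologous to $T^n$ over $\Z$. By taking products it suffices to treat $n=3$.

Let $Y\subset T^6$ be the graph of a small non-closed $1$-form on $T^3$. It is connected, non-Lagrangian and has trivial normal bundle. By Laudenbach and Sikorav \cite{LS}, some Hamiltonian vector field is nowhere tangent to $Y$. So $Y$ has a displaceable tubular neighbourhood $\Omega$.

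The form $\om$ is exact on $\Omega$, and the map $T^3\cong Y\subset\Omega$ is covered by a constant Lagrangian bundle monomorphism. By the Gromov--Lees $h$-principle \cite{Gro2,Lees}, this map is homotopic to a Lagrangian immersion into $\Omega$, which we may take self-transverse. In odd dimensions Polterovich's surgery \cite{Pol2} removes the double points compatibly with the orientation. The result is an embedded oriented Lagrangian in $\Omega$ in the class $[T^3]$.
\end{Ex}

There is no such example for $n=2$. For generic $J$, every simple curve on an orientable Lagrangian surface has positive even index, and hence so does every curve \cite{Laz}. So theorem \ref{thm:general} gives $[L]=0\in\H_2(M;\Z/2)$ for every displaceable orientable Lagrangian surface.

\begin{thebibliography}{99}
\bibitem{Alb1} P. Albers, \emph{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. (2005), arXiv:math/0506016.
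\bibitem{Alb2} P. Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008), arXiv:math/0512037.
\bibitem{ALP} M. Audin, F. Lalonde and L. Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in: Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.
\bibitem{BCi} P. Biran and K. Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. \textbf{76} (2001).
\bibitem{BC1} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.
\bibitem{BC2} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009).
\bibitem{Bon} C. M. Bonciocat, \emph{Floer homotopy theory for monotone Lagrangians}, arXiv:2506.17431.
\bibitem{Cha} F. Charette, \emph{Quantum Reidemeister torsion, open Gromov--Witten invariants and a spectral sequence of Oh}, arXiv:1503.00460.
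\bibitem{Che} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998).
\bibitem{CL} O. Cornea and F. Lalonde, \emph{Cluster homology}, arXiv:math/0508345.
\bibitem{Dam} M. Damian, \emph{Floer homology on the universal cover, a proof of Audin's conjecture and other constraints on Lagrangian submanifolds}, arXiv:1006.3398.
\bibitem{EP} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009).
\bibitem{Eva} J. Evans, \emph{A Lagrangian Klein bottle you can't squeeze}, arXiv:2009.01546.
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Geo} P. Georgieva, \emph{The orientability problem in open Gromov--Witten theory}, Geom. Topol. \textbf{17} (2013).
\bibitem{Gro1} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).
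\bibitem{Gro2} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{LS} F. Laudenbach and J.-C. Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Int. Math. Res. Not. (1994).
\bibitem{Laz} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. \textbf{9} (2011).
\bibitem{Lees} J. A. Lees, \emph{On the classification of Lagrange immersions}, Duke Math. J. \textbf{43} (1976).
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
\bibitem{Oh1} Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996).
\bibitem{Oh2} Y.-G. Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. \textbf{4} (1997).
\bibitem{Pol1} L. Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles}, Math. Z. \textbf{207} (1991).
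\bibitem{Pol2} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991).
\bibitem{Sei} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015).
\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954).
\end{thebibliography}
\end{document}
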